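\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZD}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Markov random fields, graph homomorphisms and proper colourings of $\ZD$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov random field, Gibbs state, Markov cocycle, graph homomorphism, proper colouring, folding}

\begin{document}

\begin{abstract}
The Hammersley--Clifford Theorem represents a Markov random field by a nearest neighbour interaction, provided that its support has a safe symbol. Chandgotia and Meyerovitch reached the same conclusion for shift-invariant fields on the homomorphisms from $\ZD$ to a cycle, in particular on proper $3$-colourings. We extend their theorem to all graphs without four-cycles and, for fully supported fields, to all graphs which reduce to these by a new kind of folding. We prove the conclusion for fully supported fields on proper $q$-colourings for all $q\ge6$ in every dimension, and for $q=5$ when $d\le4$. We show that it fails for $q=4$ whenever $d\ge2$. In the plane we give a necessary and sufficient condition for bipartite graphs with finite square group.
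\end{abstract}

\maketitle

\section{Introduction}

A Markov random field is a random labelling of the vertices of a graph in which a finite region, given the labels on its boundary, is independent of everything further away. The standard examples are the Gibbs states of nearest neighbour interactions. By the Hammersley--Clifford Theorem \cite{HC} there are no others when the support has a \emph{safe symbol}, that is, a label which may always replace any other. Many models with hard constraints have no such symbol. The basic example is the space of proper $q$-colourings of $\ZD$. We study this space and, more generally, the space $X_H$ of graph homomorphisms from $\ZD$ to a finite graph $H$. Throughout, $d\ge2$.

Some hypothesis on the support is necessary, already on finite graphs \cite{Mou}. In that setting there are positive results under conditions on the graph \cite{Lau} or on the support \cite{GMS,KS}. On $\Z$ every finite-valued stationary Markov random field is a Markov chain \cite{CHMMP}.

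On $\ZD$, Chandgotia and Meyerovitch \cite[Theorem 6.1]{CM} treated the cycles $H=C_r$ with $r\ne1,4$. They proved that every shift-invariant Markov random field adapted to $X_H$ is a Gibbs state for a shift-invariant nearest neighbour interaction. This covers $3$-colourings, and they asked for a description of the Markov random fields on $q$-colourings with $q\ge2d+2$ \cite[Section 10.3]{CM}. They also constructed a shift of finite type on which the conclusion fails. Chandgotia later proved that the strong form of the Hammersley--Clifford Theorem is preserved by graph folding \cite{Ch1}. This does not apply to colourings, since a complete graph has no folds. For four-cycle free $H$ he established the pivot property and entropy minimality of $X_H$ \cite{Ch2}. A theorem of Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT} applies to colourings with $q\ge2d+2$. It gives a shift-invariant variation-summable interaction, with no bound on its range.

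Our results are as follows. Let us call a shift-invariant Markov random field \emph{Gibbs} if it is a Gibbs state for a shift-invariant nearest neighbour interaction.

The main result, Theorem \ref{thm:main}, contains the theorem of Chandgotia and Meyerovitch as a special case. It states that if $H$ is \emph{any} four-cycle free graph, then every shift-invariant Markov random field adapted to $X_H$ is Gibbs. For fully supported fields it covers many more graphs. These are defined through an operation which we call $k$-folding (Section \ref{sec:fold}), and which is less restrictive than ordinary folding. The key fact is that Markov cocycles behave well under $2$-folding in every dimension (Theorem \ref{thm:fold}).

For proper $q$-colourings we prove the following (Theorem \ref{thm:colour}).
\begin{itemize}
\item If $q\ge6$, every fully supported shift-invariant Markov random field is Gibbs, in every dimension. The same holds for $q=5$ and $d\le4$.
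\item If $q=4$, in every dimension there is a fully supported shift-invariant Markov random field which is not a Gibbs state for any nearest neighbour interaction.
\item For all $q\ge4$ and all $d$, interactions within unit cubes suffice for fully supported fields.
\end{itemize}
This answers the question of \cite{CM}, with $6$ in place of $2d+2$. For $d\le4$ it shows that $q=4$ is the only exceptional number of colours. The one case which we leave undecided is $q=5$ with $d\ge5$.

The failure for four colours comes from a cohomological obstruction, described in Section \ref{sec:squares}. In Section \ref{sec:plane} we prove that there is no other obstruction when $d=2$ and $H$ is bipartite with finite square group (Theorem \ref{thm:plane}).

\section{Background and Notation}

\subsection{Markov random fields and Markov cocycles}
We use the framework of \cite[Sections 2 and 3]{CM}. Write $\|n\|$ for the $\ell^1$ norm, let $D_N=\{n\in\ZD:\|n\|\le N\}$, and join two sites of $\ZD$ when their distance is $1$. The parity of $n$ is that of $\|n\|$. The boundary $\partial F$ consists of the sites outside $F$ with a neighbour in $F$. Two sets are \emph{separated} if their distance is at least $2$. A \emph{box} is a product of $d$ finite non-empty intervals. The shifts are $(\sigma_nx)_m=x_{m+n}$, and $[x]_F$ denotes the set of configurations which agree with $x$ on $F$.

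A probability measure $\mu$ on $\mathcal A^{\ZD}$, with $\mathcal A$ finite, is a \emph{Markov random field} if, for all finite $F,\Lambda$ with $\partial F\subset\Lambda\subset F^c$, the conditional law of $x|_F$ given $x|_\Lambda$ depends only on $x|_{\partial F}$.

Let $X\subset\mathcal A^{\ZD}$ be closed. Two points of $X$ are \emph{homoclinic} if they differ at finitely many sites, and $\Delta_X$ is the set of such pairs. A pair which differs at exactly one site is a \emph{pivot}. A point is \emph{frozen} if no other point of $X$ is homoclinic to it. The measure $\mu$ is \emph{adapted} to $X$ if $\supp\mu$ is a union of homoclinic classes of $X$.

A \emph{Markov cocycle} is a function $M:\Delta_X\to\R$ with $M(x,z)=M(x,y)+M(y,z)$ and with the following property: if $x,y$ agree off a finite set $F$, then $M(x,y)$ is determined by their restrictions to $F\cup\partial F$. A Markov random field $\mu$ defines a Markov cocycle on its support by
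\begin{equation}\label{eq:RN}
\mu([y]_\Lambda)=e^{M(x,y)}\mu([x]_\Lambda)\qquad\text{for finite }\Lambda\supset F\cup\partial F.
\end{equation}

An \emph{interaction} is a real function $\phi$ on finite patterns; ours will vanish on patterns of large diameter. It is \emph{nearest neighbour} if it vanishes except on single sites and edges. Put
$$M_\phi(x,y)=\sum_{C\text{ finite}}\bigl(\phi(y|_C)-\phi(x|_C)\bigr).$$
A Markov random field is a Gibbs state for $\phi$ exactly when its cocycle equals $M_\phi$ on its support.

\subsection{Spaces of homomorphisms}
From now on $H$ is a finite connected graph with at least one edge and no multiple edges. Loops are allowed. Connectedness is no restriction, because the components of a graph can be treated separately. Let $X_H=\Hom(\ZD,H)$, so that $X_{K_q}$ is the space of proper $q$-colourings.

Let $\M_H$ be the space of Markov cocycles on $X_H$, and $\G_H$ the subspace of the cocycles $M_\phi$ with $\phi$ nearest neighbour. Let $\M_H^\sigma$ consist of the shift-invariant Markov cocycles, and $\G_H^\sigma$ of the $M_\phi$ with $\phi$ nearest neighbour and shift-invariant. We call $H$ \emph{strongly Hammersley--Clifford} (in dimension $d$) if $\M_H=\G_H$ and $\M_H^\sigma=\G_H^\sigma$. In that case every shift-invariant Markov random field with support $X_H$ is Gibbs.

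We shall often use the Markov property in the following form. Let $F_1,F_2$ be separated sets, possibly infinite. Suppose that $y,z\in X_H$ are obtained from $x\in X_H$ by finitely many changes in $F_1$ and in $F_2$ respectively. Let $w$ be obtained by making both sets of changes. Then $w\in X_H$, and every $M\in\M_H$ satisfies
\begin{equation}\label{eq:exchange}
M(x,y)=M(z,w).
\end{equation}
The same definitions apply to $\Hom(B,H)$ for a box $B$. We call a function $f$ on this finite set \emph{Markov} if $f(y)-f(x)$ is a Markov cocycle. Equivalently, $f(x)+f(w)=f(y)+f(z)$ for all quadruples as above.

Let $H\times K_2$ be the graph on $H\times\{0,1\}$ with edges $(a,0)\sim(b,1)$ for $a\sim b$. Put $\hat H=H$ if $H$ is bipartite, and $\hat H=H\times K_2$ otherwise.

\begin{lemma}\label{lem:double}
Each of the following properties passes from $\hat H$ to $H$: being strongly Hammersley--Clifford; all fully supported shift-invariant Markov random fields are Gibbs; all adapted shift-invariant Markov random fields are Gibbs.
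\end{lemma}

\begin{proof}
We have $X_{H\times K_2}=X_H\times X_{K_2}$, and $X_{K_2}$ consists of two points $c^0,c^1$ which differ at every site. Lift a cocycle by ignoring the second coordinate. Lift a measure by taking its product with the uniform measure on $X_{K_2}$. The Markov property, shift-invariance, full support and adaptedness are preserved. If $\hat\phi$ represents the lifted cocycle, then $\phi(x|_C)=\frac12\sum_{i}\hat\phi((x,c^i)|_C)$ represents the original one. It is shift-invariant if $\hat\phi$ is.
\end{proof}

For $a\sim b$, the \emph{chessboard} $c^{a,b}$ has the value $a$ at even sites and $b$ at odd sites. The next fact is known (see \cite{CMar,CM2}); we include a proof.

\begin{lemma}\label{lem:chess}
Let $a\sim b$, let $x\in X_H$ and let $F$ be finite. Some point of $X_H\cap[x]_F$ is homoclinic to $c^{a,b}$ or to $c^{b,a}$.
\end{lemma}

\begin{proof}
We may take $F=[0,N]^d$ with $N\ge1$. Define $\tau:F\to F$ by $\tau(0)=e_1$ and $\tau(n)=n-e_i$ for $n\ne0$, where $i$ is the first index with $n_i>0$. This is a homomorphism with $\tau(n)\sim n$, and $\tau^k(F)\subset\{0,e_1\}$ for large $k$. Let $p(n)$ be the point of $F$ nearest to $n$. Then $\theta(n)=\tau^{\|n-p(n)\|}(p(n))$ is a homomorphism $\ZD\to F$ which fixes $F$ pointwise. The point $x\circ\theta$ is constant on a large sphere $\|n\|=R$. Redefine it to be constant on each larger sphere, following a walk in $H$ which eventually alternates between $a$ and $b$.
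\end{proof}

\section{Markov cocycles and $k$-folding}\label{sec:fold}

Let $H'$ be an induced subgraph of $H$ and let $k\ge1$. We say that $H$ \emph{$k$-folds} onto $H'$ if there are non-empty sets $\Psi(a)\subset H'$, for $a\in H$, such that:
\begin{itemize}
\item[(F1)] $\Psi(a)=\{a\}$ for $a\in H'$;
\item[(F2)] if $a\sim b$, then every vertex of $\Psi(a)$ is adjacent to every vertex of $\Psi(b)$;
\item[(F3)] any $k$ neighbours of $a$, not necessarily distinct, have a common neighbour in $\Psi(a)$.
\end{itemize}
We fix $\rho(a)\in\Psi(a)$ for each $a$. Then $\rho:H\to H'$ is a retraction, which we apply to configurations site by site. Note that every vertex of $\Psi(a)$ is adjacent to all the neighbours of $a$ in $H'$. We say that $H$ is \emph{$k$-reducible} to $H_0$ if a finite, possibly empty, sequence of $k$-folds leads from $H$ to $H_0$. Here are some examples.

\begin{enumerate}
\item An ordinary fold \cite{BW} deletes a vertex $a$ all of whose neighbours are adjacent to another vertex $b$. It is a $k$-fold for every $k$, with $\Psi(a)=\{b\}$. So trees and complete bipartite graphs are $k$-reducible to $K_2$.
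\item Suppose that $A_0,A_1\subset H$ are completely joined to each other, and that any $k$ vertices of $H$ have a common neighbour in $A_0$ and one in $A_1$. Then $H\times K_2$ $k$-folds onto the complete bipartite graph on $(A_0\times\{0\})\cup(A_1\times\{1\})$. Take $\Psi(a,i)=A_i\times\{i\}$ for $a\notin A_i$.
\item Splitting the colours into two halves shows that $\hat K_q$ is $k$-reducible to $K_2$ when $q\ge2k+2$. (Such splittings are familiar as the dominant patterns of the colouring model \cite{PS}.) Similarly, (2) applies with $k=2$ to the Kneser graph of $j$-subsets of an $m$-set when $m\ge6j$.
\end{enumerate}

For ordinary folds the following theorem is due to Chandgotia \cite{Ch1}, on any bipartite underlying graph. Our extension uses the geometry of $\ZD$.

\begin{thm}\label{thm:fold}
Suppose that $H$ $2$-folds onto $H'$. For every $M\in\M_H$ there is a nearest neighbour interaction $\phi$, shift-invariant if $M$ is, such that
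$$M(x,y)=M(\rho x,\rho y)+M_\phi(x,y)\qquad\text{for all }(x,y)\in\Delta_{X_H}.$$
\end{thm}

The only cocycle on $X_{K_2}$ is zero. So by iterating the theorem and applying Lemma \ref{lem:double} we get:

\begin{corollary}\label{cor:fold}
If $\hat H$ is $2$-reducible to $K_2$, then $H$ is strongly Hammersley--Clifford in every dimension.
\end{corollary}

For $x\in X_H$ let $Z(x)=\{n:x_n\notin H'\}$. We refer to the operation in the next lemma as \emph{cleaning} $x$ on $F$.

\begin{lemma}\label{lem:clean}
Suppose that $H$ $k$-folds onto $H'$, and that each site of $F\subset\ZD$ has at most $k$ neighbours outside $F$. For every $x\in X_H$ there is $x'\in X_H$ with $x'=x$ off $F$ and $x'_n\in\Psi(x_n)$ for $n\in F$. We may require $x'_n=\rho(x_n)$ at the sites of $F$ with no neighbour outside $F$. Moreover $Z(x')=Z(x)\setminus F$, and $x'$ differs from $x$ only on $Z(x)\cap F$.
\end{lemma}

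\begin{proof}
For $n\in F$ use (F3) to choose $x'_n\in\Psi(x_n)$ adjacent to $x_m$ for all neighbours $m\notin F$ of $n$. The edges inside $F$ are respected by (F2). The last assertion follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
The function $(x,y)\mapsto M(\rho x,\rho y)$ is a Markov cocycle. After subtracting it we may assume that $M$ vanishes on $\Delta_{X_{H'}}$, and we must write $M$ as $M_\phi$. When $Z(x)$ is finite, put $E(x)=M(\rho x,x)$. This depends only on the restriction of $x$ to $Z(x)\cup\partial Z(x)$. For homoclinic points of this kind, $M(x,y)=E(y)-E(x)$. We shall subtract two interactions, both vanishing on patterns with values in $H'$, and then show that the remaining cocycle is zero.

\emph{Step 1: one site.} If $Z(x)=\{n\}$ and $x_n=a$, then $E(x)=f_{n,a}(\mathbf b)$, where $\mathbf b=(x_m)_{m\sim n}$ is a tuple of neighbours of $a$ in $H'$. Every such tuple occurs: put $\rho(a)$ at all the other sites of the parity of $n$, and a fixed neighbour of $a$ in $H'$ at all remaining sites. Distinct neighbours of $n$ are not adjacent. So by \eqref{eq:exchange}, the effect on $f_{n,a}$ of changing one coordinate does not depend on the other coordinates. Hence
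$$f_{n,a}(\mathbf b)=\sum_{m\sim n}\psi_{n,m}(a,b_m)$$
for some functions $\psi_{n,m}$. In the shift-invariant case choose them for $n=0$ and translate. They define an interaction on the edge patterns with exactly one value outside $H'$. After subtracting its cocycle, $E(x)=0$ whenever $|Z(x)|\le1$.

\emph{Step 2: one edge.} Let $Z(x)=\{n,m\}$ with $n\sim m$, $x_n=a$ and $x_m=b$. Choose $a'\in\Psi(a)$ adjacent to $b$ and $b'\in\Psi(b)$ adjacent to $a$, depending only on $a,b$. Replacing $x_n$ by $a'$ gives $x'\in X_H$ with $E(x')=0$. So $E(x)=M(x',x)$ is determined by the values of $x$ at $n$ and its neighbours. In the same way it is determined by the values at $m$ and its neighbours.

Let $x^*$ agree with $x$ at $n$ and its neighbours, equal $a'$ at the other sites of the parity of $n$, and equal $b'$ elsewhere. Then $x^*\in X_H$, $Z(x^*)=\{n,m\}$ and $E(x^*)=E(x)$. The values of $x^*$ at $m$ and its neighbours depend only on $a,b$. Hence $E(x)$ is a function of the pattern $x|_{\{n,m\}}$. This function defines an interaction on the edge patterns with both values outside $H'$, shift-invariant if $M$ is. After subtracting its cocycle, $E(x)=0$ whenever $Z(x)$ has diameter at most $1$.

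\emph{Step 3: finite sets.} We prove that $E(x)=0$ by induction on $|Z(x)|$. We may assume that there are $p,p'\in Z(x)$ with $\|p-p'\|\ge2$. These sites differ by at least $2$ in one coordinate, or they differ in two coordinates. So some linear form $\ell(n)=\pm n_i$ or $\ell(n)=\pm n_i\pm n_j$, with $i\ne j$, satisfies $\ell(p')\ge\ell(p)+2$. The half-spaces
$$F_1=\{\ell\le\ell(p)\},\qquad F_2=\{\ell\ge\ell(p)+2\}$$
are separated. Whatever the dimension, a site of either half-space has at most two neighbours outside it. Let $y$ and $z$ be obtained by cleaning $x$ on $F_1$ and on $F_2$ respectively, and let $w$ have both sets of changes. By \eqref{eq:exchange},
$$E(x)=E(y)+E(z)-E(w).$$
The sets $Z(y),Z(z),Z(w)$ are all smaller than $Z(x)$, so $E(x)=0$.

\emph{Step 4: arbitrary pairs.} Let $x,y\in X_H$ agree off a finite set $F$, and take a box $B\supset F\cup\partial F$. A site outside $B$ has at most one neighbour in $B$, so we can clean $x$ on $B^c$ to get a point $x'$. Let $y'$ equal $y$ on $F$ and $x'$ elsewhere. Then $M(x,y)=M(x',y')=E(y')-E(x')=0$.
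\end{proof}

\section{Markov cocycles for four-cycle free graphs}\label{sec:tree}

A graph is \emph{four-cycle free} if it has no loops and no subgraph $C_4$. In such a graph two distinct vertices have at most one common neighbour. If $H$ is four-cycle free, then so is $\hat H$.

Let $H$ be four-cycle free and let $\pi:T\to H$ be its universal covering tree. We use two results of \cite{Ch2}. First, every $x\in X_H$ has a lift $\tilde x\in\Hom(\ZD,T)$, and exactly one for each choice of $\tilde x_0\in\pi^{-1}(x_0)$. Second, $X_H$ has the \emph{pivot property}: any two homoclinic points are joined by a finite chain of pivots. Since the complement of a box is connected, homoclinic points have homoclinic lifts, and we always choose them so.

Call $h:T\to\R$ a \emph{height} if, for adjacent $t,t'$, the increment $h(t)-h(t')$ depends only on $(\pi t,\pi t')$. A height is Lipschitz, and a deck transformation changes it by an additive constant. For cycles the following description is in \cite[Section 5]{CM}.

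\begin{prop}\label{prop:tree}
Let $H$ be four-cycle free. Then $\M_H=\G_H$. Every $M\in\M_H^\sigma$ has the form
\begin{equation}\label{eq:height}
M(x,y)=M_\phi(x,y)+\sum_{n\in\ZD}\bigl(h(\tilde y_n)-h(\tilde x_n)\bigr),
\end{equation}
where $\phi$ is a shift-invariant nearest neighbour interaction and $h$ is a height. If $M\notin\G_H^\sigma$, there are $\kappa,C>0$ such that every $t_0\in T$ starts a walk $t_0,t_1,\dots$ with
\begin{equation}\label{eq:climb}
h(t_j)\ge h(t_0)+\kappa j-C\qquad\text{for all }j\ge0.
\end{equation}
\end{prop}

\begin{proof}
Suppose that a pivot changes the value at $n$ from $a$ to $a'$. Then all the neighbours of $n$ carry the unique common neighbour $b$ of $a$ and $a'$. By the Markov and cocycle properties, there are functions $u_n$ on the ordered edges of $H$ such that $M$ equals $u_n(a',b)-u_n(a,b)$ on each such pivot. These values determine $M$.

Put $\phi_n=0$ when $n_1=0$, and solve $\phi_n(a,b)+\phi_{n-e_1}(b,a)=u_n(a,b)$ recursively in both directions. The interaction with weight $\phi_n$ on the edge $(n,n+e_1)$ represents $M$. Thus $\M_H=\G_H$.

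If $M$ is shift-invariant, we can take $u_n=u$ for all $n$. Write $u=u^++u^-$ with $u^+$ symmetric and $u^-$ antisymmetric. Let $\phi$ equal $u^+/(2d)$ on every edge, and let $h$ be a height with increments $h(t)-h(t')=u^-(\pi t,\pi t')$. The two sides of \eqref{eq:height} are cocycles which agree on pivots, so they are equal.

If $u^-$ sums to zero along every closed walk, then $h$ descends to a single site potential on $H$, and $M\in\G_H^\sigma$. Otherwise $h$ has a positive increment along the lifts of some closed walk. Walking from $\pi t_0$ to this closed walk and then around it repeatedly gives \eqref{eq:climb}.
\end{proof}

\section{Markov random fields on $X_H$ are Gibbs}\label{sec:main}

We now come to the main theorem.

\begin{thm}\label{thm:main}
Let $d\ge2$. A shift-invariant Markov random field $\mu$ is a Gibbs state for a shift-invariant nearest neighbour interaction in each of the following cases:
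\begin{enumerate}
\item $\mu$ is adapted to $X_H$, and $H$ (or just $\hat H$) is four-cycle free;
\item $\supp\mu=X_H$, and $\hat H$ is $d$-reducible to a four-cycle free graph;
\item $\supp\mu=X_H$, and $\hat H$ is $2$-reducible to $K_2$.
\end{enumerate}
\end{thm}

Case (3) follows from Corollary \ref{cor:fold}. In the other cases we have to rule out the second term of \eqref{eq:height}. As in \cite{CM}, the idea is to gain energy of order $N^{d+1}$ in a region whose entropy is $O(N^d)$. In \cite{CM} this is done with a maximal height function. That construction depends on the order of $\Z$, and we replace it by a deformation of the domain.

For $M\in\M_H^\sigma$ put
$$S_N(x)=\max\{M(x,y):y\in X_H,\ y=x\text{ off }D_N\}.$$
Given a probability measure $\nu$ on $X_H$, we call the pair $(\nu,M)$ \emph{stable} if $S_N/N^{d+1}\to0$ in $\nu$-probability. The theorem will be deduced from the following proposition. Its first part is essentially in \cite{Ch2}.

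\begin{prop}\label{prop:stable}
Let $H$ be four-cycle free. Let $\nu$ be a shift-invariant probability measure whose support contains a non-frozen point of $X_H$.
\begin{enumerate}
\item The points homoclinic to points of $\supp\nu$ are dense in $X_H$.
\item If $M\in\M_H^\sigma$ and $(\nu,M)$ is stable, then $M\in\G_H^\sigma$.
\end{enumerate}
\end{prop}

We begin with three lemmas.

\subsection{Stability}

\begin{lemma}\label{lem:stable}
Let $H$ be any graph and let $M\in\M_H^\sigma$.
\begin{enumerate}
\item If $\mu$ is a Markov random field with support $X_H$ and cocycle $M$, then $(\mu,M)$ is stable.
\item Suppose that $H$ $d$-folds onto $H'$, and let $M'$ be the restriction of $M$ to $X_{H'}$. If $(\nu,M)$ is stable, then so is $(\rho_*\nu,M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:RN}, the conditional probability of $x|_{D_N}$ given $x|_{\partial D_N}$ is at most $e^{-S_N(x)}$. Hence $\mu(S_N\ge t)\le|H|^{|D_N|}e^{-t}$.

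(2) Each site of $B=[-N-2,N+2]^d$ has at most $d$ neighbours outside $B$. Clean $x$ on $B$ to get a point $x'$ which equals $\rho x$ on $D_{N+1}$. By Theorem \ref{thm:fold},
$$M(x,x')=M(\rho x,\rho x')+O(N^d).$$
The points $\rho x$ and $\rho x'$ agree off $B$, and both take a value in $\Psi(x_n)$ at each site $n$. By (F2) all such selections lie in $X_{H'}$, so the two points are joined by at most $|B|$ pivots. Since $M$ is bounded on pivots, $M(x,x')=O(N^d)$ uniformly in $x$.

Now let $z\in X_{H'}$ agree with $\rho x$ off $D_N$. Let $y$ equal $z$ on $D_N$ and $x'$ elsewhere. Then $y\in X_H$ agrees with $x$ off $B\subset D_{d(N+2)}$, and
$$M'(\rho x,z)=M(x',y)=M(x,y)-M(x,x')\le S_{d(N+2)}(x)+O(N^d).$$
Maximizing over $z$ proves the claim.
\end{proof}

\subsection{Slopes and extensions in a tree}
The use of subadditive slopes in the next lemma follows \cite{Ch2}.

\begin{lemma}\label{lem:slope}
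Let $H,\nu$ be as in Proposition \ref{prop:stable} and let $h$ be a height. There are $\lambda\in(0,1)$, $\alpha>0$ and a function $v:X_H\to\R^d$ with the following property. For every $\eta>0$ and all large $N$, with $\nu$-probability at least $\alpha$, all $m,n\in D_N$ satisfy
\begin{equation}\label{eq:slope}
\dist(\tilde x_m,\tilde x_n)\le\lambda\|m-n\|+\eta N,\qquad
|h(\tilde x_n)-h(\tilde x_0)-\langle v(x),n\rangle|\le\eta N.
\end{equation}
\end{lemma}

\begin{proof}
The quantities involved do not depend on the lift. By the ergodic theorems of Kingman and Birkhoff, the limits
$$\lambda_i(x)=\lim_{L\to\infty}\frac{\dist(\tilde x_0,\tilde x_{Le_i})}{L}\in[0,1],\qquad
v_i(x)=\lim_{L\to\infty}\frac{h(\tilde x_{Le_i})-h(\tilde x_0)}{L}$$
exist almost surely. Since $\tilde x$ and $h$ are Lipschitz, the limits are bounded and invariant under all shifts.

Consider the invariant set $W_i=\{\lambda_i=1\}$. Integrate over $W_i$ the inequality
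$$\dist(\tilde x_0,\tilde x_{2Le_i})\le\sum_{j=0}^{L-1}\dist(\tilde x_{2je_i},\tilde x_{(2j+2)e_i}),$$
divide by $L$, and let $L\to\infty$. This shows that $\dist(\tilde x_0,\tilde x_{2e_i})=2$ almost surely on $W_i$. So almost every point of $W_i$ lies in the closed set $Y_i=\{x:x_n\ne x_{n+2e_i}\text{ for all }n\}$. For $x\in Y_i$, every line in direction $e_i$ lifts to a geodesic of $T$, and so $x$ is frozen. By hypothesis $\nu(\bigcup_iY_i)<1$. We can therefore choose $\lambda\in(0,1)$ such that $2\alpha:=\nu(\max_i\lambda_i\le\lambda)$ is positive.

Fix an integer $k$ and put $L=\lceil N/k\rceil$. By stationarity and the invariance of the limits, for each $p\in[-k,k]^d$ and each $i$ we have
$$\frac{\dist(\tilde x_{Lp},\tilde x_{Lp+Le_i})}{L}\to\lambda_i(x),\qquad
\frac{h(\tilde x_{Lp+Le_i})-h(\tilde x_{Lp})}{L}\to v_i(x)$$
in probability as $N\to\infty$. Add these relations along shortest paths in $[-k,k]^d$. On the event $\{\max_i\lambda_i\le\lambda\}$ this gives \eqref{eq:slope} at the points $Lp$, with errors which are $o(N)$ in probability. Every site of $D_N$ is within distance $dL$ of such a point, which adds an error $O(N/k)$. It remains to take $k$ large in terms of $\eta$.
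\end{proof}

The next lemma is a variant of the Kirszbraun theorem for trees, with the usual proof by the Helly property; see \cite{MT,CPT}.

\begin{lemma}\label{lem:helly}
Let $\chi:T\to\{0,1\}$ be a proper colouring and let $\emptyset\ne S\subset D_N$. Suppose that $f:S\to T$ and integers $r_n\ge0$ satisfy, for all $m,n\in S$,
$$\chi(f(n))+r_n\equiv\|n\|\pmod2,\qquad \dist(f(m),f(n))\le\|m-n\|+r_m+r_n.$$
Then there is a homomorphism $g:D_N\to T$ with $\dist(g(n),f(n))\le r_n$ for all $n\in S$.
\end{lemma}

\begin{proof}
Start with the list of triples $(m,f(m),r_m)$, and visit the sites $n\in D_N$ in turn. For each triple $(m,t,r)$ in the list, consider the ball of radius $r+\|m-n\|$ about $t$. These subtrees meet pairwise, so they have a common vertex $s$. If $\chi(s)\not\equiv\|n\|$, then by parity $s$ lies strictly inside every ball, and we replace it by a neighbour. Put $g(n)=s$ and add $(n,s,0)$ to the list. The enlarged list still satisfies both conditions. At the end, adjacent sites have images of different colours at distance at most $1$.
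\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Given $\tilde x$, we choose $\chi$ so that $\chi(\tilde x_n)\equiv\|n\|$. A homomorphism $g:D_N\to T$ which equals $\tilde x$ on the sphere $\|n\|=N$ can be continued by $\tilde x$. It then projects to a point $y\in X_H$ which agrees with $x$ off $D_N$.

(1) The set in question is shift-invariant. So it suffices to show, for $z\in X_H$ and $R\ge1$, that it meets $[z]_{D_R}$ or $[\sigma_{e_1}z]_{D_R}$. Apply Lemma \ref{lem:slope} with $h=0$ and $\eta=(1-\lambda)/2$. Take $N$ large and $x\in\supp\nu$ satisfying \eqref{eq:slope}. One of $z$ and $\sigma_{e_1}z$ has a lift $\tilde z$ with $\chi(\tilde z_0)=0$ and $\dist(\tilde z_0,\tilde x_0)\le|H|$. For $m\in D_R$ and $\|n\|=N$ we have
$$\dist(\tilde z_m,\tilde x_n)\le R+|H|+(\lambda+\eta)N\le N-R\le\|m-n\|.$$
Apply Lemma \ref{lem:helly} with $r=0$, with $f=\tilde z$ on $D_R$ and with $f=\tilde x$ on the sphere.

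(2) Suppose that $M\notin\G_H^\sigma$. Take $\phi,h$ from Proposition \ref{prop:tree} and $\lambda,\alpha$ from Lemma \ref{lem:slope}. Choose $\varepsilon>0$ with $\lambda(1+\varepsilon)\le1$, and put $\delta=e^{-1/\varepsilon}$ and $J=\lfloor\delta N\rfloor$. For real vectors with $\|n\|\le N$ define
$$\theta(n)=\max\Bigl\{0,\,1+\varepsilon\log\frac{\|n\|}{N}\Bigr\}\,n,\qquad\theta(0)=0.$$
This map is odd, vanishes for $\|n\|\le\delta N$, and fixes the sphere $\|n\|=N$. It is $(1+\varepsilon)$-Lipschitz, because for $0<\|m\|\le\|n\|$,
$$\|\theta(n)-\theta(m)\|\le\|n-m\|+\varepsilon\|m\|\log\frac{\|n\|}{\|m\|}\le(1+\varepsilon)\|n-m\|.$$
Let $\vartheta:D_N\to D_N$ be obtained by rounding each coordinate of $\theta$ towards zero. It is also odd.

Let $\eta>0$ be small, let $N$ be large, and let $x$ satisfy \eqref{eq:slope}. Take a walk as in \eqref{eq:climb} with $t_0=\tilde x_0$, and define
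$$f(n)=\begin{cases}t_{J-\|n\|}&\text{if }n\in D_J,\\ \tilde x_{\vartheta(n)}&\text{if }n\in D_N\setminus D_J.\end{cases}$$
We claim that
$$\dist(f(m),f(n))\le\|m-n\|+\eta N+2d\qquad\text{for all }m,n\in D_N.$$
This is clear if both sites are in $D_J$. If neither is, it follows from \eqref{eq:slope} and the Lipschitz bound. If only $m$ is in $D_J$, use $\|\vartheta(n)\|\le(1+\varepsilon)(\|n\|-J)$. Passing through $\tilde x_0$ then bounds the distance by $(J-\|m\|)+(\|n\|-J)+\eta N$, which proves the claim.

Put $r_n=0$ on the sphere, where $f=\tilde x$. Elsewhere choose $r_n\in[2\eta N,3\eta N]$ of the parity required in Lemma \ref{lem:helly}. That lemma gives $y\in X_H$, equal to $x$ off $D_N$, with $\dist(\tilde y_n,f(n))\le3\eta N$ on $D_N$. Let $K$ be the Lipschitz constant of $h$. By \eqref{eq:height},
\begin{align*}
M(x,y)\ge{}&\sum_{n\in D_J}\bigl(h(t_{J-\|n\|})-h(t_0)\bigr)+\sum_{n\in D_N}\bigl(h(\tilde x_{\vartheta(n)})-h(\tilde x_n)\bigr)\\
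&-3K\eta N|D_N|-O(N^d).
\end{align*}
By \eqref{eq:climb}, the first sum is at least $c_0N^{d+1}$ for large $N$, where $c_0>0$ does not depend on $\eta$. Since $\vartheta$ is odd, $\sum_{n\in D_N}\langle v(x),\vartheta(n)-n\rangle=0$. So by \eqref{eq:slope} the second sum is at least $-2\eta N|D_N|$. For a sufficiently small $\eta$ we conclude that $\nu(S_N\ge\frac12c_0N^{d+1})\ge\alpha$ for all large $N$. Thus $(\nu,M)$ is not stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:double} we may assume that $H=\hat H$.

In case (2), let $M$ be the cocycle of $\mu$. Let $\rho:H\to H_0$ be the composition of the retractions leading to the four-cycle free graph $H_0$, and let $M_0$ be the restriction of $M$ to $X_{H_0}$. The measure $\rho_*\mu$ is shift-invariant and has support $X_{H_0}$. By Lemma \ref{lem:stable}, $(\rho_*\mu,M_0)$ is stable. If every point of $X_{H_0}$ is frozen, then $M_0=0$; otherwise Proposition \ref{prop:stable}(2) applies. In both cases $M_0\in\G_{H_0}^\sigma$. A $d$-fold is a $2$-fold, so Theorem \ref{thm:fold} gives $M\in\G_H^\sigma$.

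In case (1), if all points of $\supp\mu$ are frozen, then $\mu$ is a Gibbs state for the zero interaction. Otherwise $\supp\mu=X_H$, by adaptedness and Proposition \ref{prop:stable}(1), and we are in case (2).
\end{proof}

\textbf{Remark:} In case (2), full support cannot be weakened to adaptedness. Let $H=K_{2,2,2}$, which folds to $K_3$, so that $X_H=X_{K_3}\times\{0,1\}^{\Z^2}$ for $d=2$. Let $\xi_n=n_1+g(n_2)$ modulo $3$, where $g$ is the stationary simple random walk on $K_3$. The colouring $\xi$ is frozen. Given $\xi$, choose independent bits, equal to $1$ with probability $2/3$ where $\xi_{n+e_2}=\xi_{n-e_2}$ and with probability $1/2$ elsewhere. The result is an adapted shift-invariant Markov random field. It is not Gibbs, because the log-odds of the bit at $n$ is not the sum of a function of $\xi_{n+e_2}$ and a function of $\xi_{n-e_2}$.

\section{Square cocycles and non-Gibbsian Markov random fields}\label{sec:squares}

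A \emph{square} of $H$ is a quadruple $(a,a';b,b')$ in which each of $a,a'$ is adjacent to each of $b,b'$. A \emph{square cocycle} is a real function $\beta$ on squares which is additive in each pair. This means that
$$\beta(a,a';b,b')+\beta(a',a'';b,b')=\beta(a,a'';b,b'),$$
and likewise in the second pair. So $\beta$ is antisymmetric in each pair, and it vanishes if $a=a'$ or $b=b'$. We call $\beta$ \emph{symmetric} if $\beta(a,a';b,b')=\beta(b,b';a,a')$. We call it \emph{exact} if it equals
$$\nabla\psi(a,a';b,b')=\psi(a,b)-\psi(a',b)-\psi(a,b')+\psi(a',b')$$
for some function $\psi$ on ordered edges.

\textbf{Remark:} Square cocycles modulo exact ones are modelled on the second real cohomology of Lov\'asz's neighbourhood complex \cite{Lov}. For $K_q$ that complex is a sphere of dimension $q-2$, which suggests why $q=4$ is special. We shall not use this interpretation.

\subsection{The obstruction}

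\begin{thm}\label{thm:obstruction}
Suppose that $H$ has a symmetric square cocycle which is not exact. Then for every $d\ge2$ there is a shift-invariant Markov random field with support $X_H$ which is not a Gibbs state for any nearest neighbour interaction, shift-invariant or not.
\end{thm}

\begin{proof}
Let $\beta$ be the cocycle. On the plaquettes $P=\{n,n+e_1,n+e_2,n+e_1+e_2\}$ define the interaction
$$\Phi(x|_P)=\beta(x_n,x_{n+e_1+e_2};x_{n+e_1},x_{n+e_2}).$$
The arguments are the values at a corner, at the opposite corner, at its horizontal neighbour and at its vertical neighbour. By the symmetries of $\beta$, the result is the same for all four choices of the corner. So $\Phi$ is invariant under reflections in coordinate hyperplanes.

\emph{The cocycle $M_\Phi$ is Markov.} If $P$ meets $F$ but is not contained in $F\cup\partial F$, then it meets $F$ in a single corner. Changing the value at that corner from $a$ to $a'$ changes $\Phi$ by $\beta(a',a;b,b')$, where $b,b'$ are the values at the adjacent corners. This does not involve the opposite corner.

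\emph{It does not belong to $\G_H$.} Given a square $(a,a';b,b')$, let $x=c^{a,b}$. Obtain $y$ by putting $a'$ at $0$, $z$ by putting $b'$ at $e_1$, and $w$ by doing both. On $x,y,z$ all the terms of $\Phi$ vanish. On $w$ only the two plaquettes containing $\{0,e_1\}$ contribute. Hence
$$M_\Phi(x,w)-M_\Phi(x,y)-M_\Phi(x,z)=2\beta(a,a';b,b').$$
For a nearest neighbour interaction the same expression equals $\nabla\psi(a,a';b,b')$, where $\psi$ is its weight on the edge $(0,e_1)$. So $M_\Phi\notin\G_H$.

\emph{A fully supported measure.} Fix adjacent vertices $a_0,b_0$ of $H$. Call a lattice edge \emph{bad} unless its end values are $a_0,b_0$ in some order. Let $\phi$ give weight $-J$ to each bad edge, and put $M=M_\Phi+M_\phi\in\M_H\setminus\G_H$. Consider the torus $(\Z/2N\Z)^d$, of volume $V$. Let $\mu_N$ be the probability measure on its homomorphisms to $H$ with weights $\exp(\sum_P\Phi(x|_P)-JU(x))$, where $U$ is the number of bad edges. Let $\mu$ be a weak limit point of the periodic extensions of the $\mu_N$. It is shift-invariant, and it satisfies \eqref{eq:RN} for all $(x,y)\in\Delta_{X_H}$, since $\mu_N$ does for large $N$. So $\mu$ is a Markov random field adapted to $X_H$, whose cocycle is the restriction of $M$. It remains to prove that $\supp\mu=X_H$ when $J$ is large.

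The chessboard $c^{a_0,b_0}$ has weight $1$, so
$$\mu_N(U\ge2^{-d-1}V)\le\bigl(|H|\exp(\max|\beta|-2^{-d-1}J)\bigr)^V.$$
Fix $J$ so large that this tends to $0$. Each edge lies in $2^{d-1}$ unit cubes, so with $\mu$-probability at least $3/4$ the cube $\{0,1\}^d$ has no bad edge. Thus $\mu([c]_{\{0,1\}^d})>0$ for $c=c^{a_0,b_0}$ or $c=c^{b_0,a_0}$.

We now use reflection positivity (see \cite[Chapter 17]{Geo}). Condition $\mu_N$ on the values in two opposite coordinate hyperplanes of the torus. The two halves are then independent, and their laws are mirror images. Let $B'$ be the reflection of a box $B$ in one of its facets. The chessboard $c$ is invariant under this reflection, so the Cauchy--Schwarz inequality gives $\mu_N([c]_{B\cup B'})\ge\mu_N([c]_B)^2$ for large $N$. The same inequality holds for $\mu$, and iterating it shows that $c\in\supp\mu$. Shift-invariance, adaptedness and Lemma \ref{lem:chess} now give $\supp\mu=X_H$.
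\end{proof}

\subsection{Graphs without the obstruction}
Call two finite walks in $H$ \emph{equivalent} if they are related by a sequence of moves of two kinds: inserting or deleting a backtrack ($a\leftrightarrow aba$), and changing a single interior vertex. The classes of closed walks of even length at a vertex form a group $\Gamma(H)$, which up to isomorphism does not depend on the vertex. This is the (even) \emph{square group} of $H$; see \cite{Mat,CGHO}.

\begin{lemma}\label{lem:pivot}
Suppose that $\Gamma(H)$ is finite and that every square cocycle of $H$ is exact. Let $G$ be $\ZD$ or a box, and let $M$ be a Markov cocycle on $\Hom(G,H)$. Then there is a nearest neighbour interaction $\phi$ such that $M=M_\phi$ on all pivots. If $G=\ZD$ and $M$ is shift-invariant, then $\phi$ can be chosen shift-invariant.
\end{lemma}

\begin{proof}
We may assume that $G$ has more than one site. Let $P_n(a,a';\mathbf b)$ be the value of $M$ when the site $n$ changes from $a$ to $a'$ while its neighbours carry $\mathbf b=(b_m)_{m\sim n}$. Any tuple of common neighbours of $a,a'$ occurs, since we can put $a$ at all the other sites of the parity of $n$.

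Let $\mathbf b'$ be another such tuple, which differs from $\mathbf b$ only at $m$. In the configuration just described, the changes at $n$ and at $m$ can be made in either order. Therefore
$$P_n(a,a';\mathbf b')-P_n(a,a';\mathbf b)=P_m(b_m,b'_m;\mathbf a')-P_m(b_m,b'_m;\mathbf a),$$
where $\mathbf a$ is constantly $a$, and $\mathbf a'$ is $a'$ at $n$ and $a$ elsewhere. So the left side is a function $\beta_{nm}(a,a';b_m,b'_m)$ of these four values, and it is clearly additive in the second pair. The identity says that $\beta_{nm}(a,a';b,b')=\beta_{mn}(b,b';a,a')$. Hence $\beta_{nm}$ is a square cocycle. For $m=n+e_i$ write $\beta_{nm}=\nabla\psi_{nm}$, and subtract from $M$ the cocycle of the edge interaction $(\psi_{nm})$. After this, $P_n(a,a';\mathbf b)=P_n(a,a')$ does not depend on $\mathbf b$.

Whenever $a,a',a''$ have a common neighbour, $P_n(a,a')+P_n(a',a'')=P_n(a,a'')$. So the sum $\sum_jP_n(a_j,a_{j+1})$ along a walk $a_0b_0a_1b_1\cdots a_k$ is unchanged by both kinds of move. On closed walks it defines a homomorphism $\Gamma(H)\to\R$, which is zero because $\Gamma(H)$ is finite. Thus $P_n(a,a')=g_n(a')-g_n(a)$ for a single site potential $g_n$. In the shift-invariant case all the choices can be made independent of $n$.
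\end{proof}

\section{Proper colourings}\label{sec:colour}

A \emph{face} is a box each of whose sides has one or two points. Its dimension is the number of sides with two points.

\begin{thm}\label{thm:colour}
Let $d\ge2$.
\begin{enumerate}
\item If $q\ge6$, or if $q=5$ and $d\le4$, then $K_q$ is strongly Hammersley--Clifford.
\item There is a shift-invariant Markov random field with support $X_{K_4}$ which is not a Gibbs state for any nearest neighbour interaction.
\item If $q\ge4$, every $M\in\M_{K_q}$ equals $M_\phi$ for an interaction $\phi$ supported on faces, which is shift-invariant if $M$ is. In particular $\dim\M^\sigma_{K_q}<\infty$.
\end{enumerate}
\end{thm}

\begin{corollary}
Let $d\in\{2,3\}$ and $q\ge2$. All shift-invariant Markov random fields adapted to $X_{K_q}$ are Gibbs if and only if $q\ne4$.
\end{corollary}

\begin{proof}
The cases $q=2,3$ are in \cite{CM}, and also in Theorem \ref{thm:main}(1). For $q\ge d+2$ the space $X_{K_q}$ is strongly irreducible \cite{ABCMS}: the restrictions of two colourings to any two sets at a sufficiently large distance have a common extension. So every homoclinic class is dense, and adapted measures are fully supported. Now apply Theorem \ref{thm:colour}.
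\end{proof}

We need two lemmas. If the hyperplane $\{n_i=t\}$ meets a box $B$, we write $B^-$, $B^0$ and $B^+$ for the parts of $B$ where $n_i\le t$, $n_i=t$ and $n_i\ge t$.

\begin{lemma}\label{lem:faces}
Let $X\subset X_H$ and $M:\Delta_X\to\R$. Suppose that for every box $B$ we have a function $E_B$ on $X$, depending only on $x|_B$, such that:
\begin{itemize}
\item[(a)] $E_B=E_{B^-}+E_{B^+}-E_{B^0}$ for every coordinate hyperplane which meets $B$;
\item[(b)] for each $(x,y)\in\Delta_X$ we have $M(x,y)=E_B(y)-E_B(x)$ when $B=[-N,N]^d$ is large enough.
\end{itemize}
Then $M=M_\phi$, where $\phi$ is supported on faces $Q$ and $\phi(x|_Q)=(-1)^{d-\dim Q}E_Q(x)$.
\end{lemma}

\begin{proof}
Cut $B=[-N,N]^d$ along all the interior hyperplanes, one direction at a time. By (a) we get $E_B=\sum_Q(-1)^{d-\dim Q}E_Q$, where each side of $Q$ is a pair of consecutive points of $[-N,N]$ or a single interior point. For large $N$ the sum includes every face on which $x$ and $y$ differ.
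\end{proof}

\begin{lemma}\label{lem:K5}
The group $\Gamma(K_5)$ is trivial, and every square cocycle of $K_5$ is exact.
\end{lemma}

\begin{proof}
In a walk $a_0b_0a_1b_1a_2$ we can change both $b_0$ and $b_1$ to a common neighbour of $a_0,a_1,a_2$, and then delete a backtrack. By induction on the length, every closed walk of even length is trivial.

Let $\beta$ be a square cocycle. We subtract $\nabla\psi$ for four functions $\psi$ in turn. Each is zero where it is not specified, and $\beta$ always denotes the current remainder.

First take $\psi(a,b)=\beta(a,1;b,2)$ for $a\ne2$ and $b\ne1$. By additivity, the remainder vanishes when both $2\notin\{a,a'\}$ and $1\notin\{b,b'\}$. Next take $\psi(2,b)=\beta(2,1;b,3)$ for $b\ge3$. For $a'\ne2$ and $1\notin\{b,b'\}$ we have $\beta(2,a';b,b')=\beta(2,1;b,b')$, so the new remainder vanishes whenever $1\notin\{b,b'\}$. In the same way, $\psi(a,1)=\beta(a,3;1,2)$ for $a\ge3$ makes it vanish also whenever $2\notin\{a,a'\}$.

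Up to antisymmetry, the only values left are $\beta(2,a;1,b)$ for distinct $a,b\in\{3,4,5\}$. By additivity, such a value is unchanged when we change only $a$ or only $b$. These changes connect all six pairs, so the value is a constant. Take $\psi(2,1)$ to be this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colour}]
(2) On $K_4$ let $\beta(a,a';b,b')$ be the sign of the permutation $(a,a',b,b')$ if the four colours are distinct, and $0$ otherwise. This function is symmetric, and it is antisymmetric in each pair. Two distinct colours have only two common neighbours, so antisymmetry implies additivity. For any $\psi$, the sum of $\beta\cdot\nabla\psi$ over all permutations is zero. Indeed, each term of $\nabla\psi$ involves only two entries, and exchanging the other two reverses the sign of $\beta$. The sum of $\beta^2$ is $24$, so $\beta$ is not exact. Apply Theorem \ref{thm:obstruction}.

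(3) Let $c=c^{1,3}$. For a colouring $x$ of a box $B$, define an extension $x^B$ as follows. A site $n\notin B$ has at most one neighbour in $B$. Give it the colour $c_n+1$ if it has such a neighbour of colour $c_n$, and the colour $c_n$ otherwise. Outside $B$, even sites use $\{1,2\}$ and odd sites use $\{3,4\}$, so $x^B$ is proper. Put $E_B(x)=M(c,x^B)$.

Let $p_B(n)$ be the point of $B$ nearest to $n$. The value $x^B_n$ depends only on $n$, on $p_B(n)$ and on $x_{p_B(n)}$. So on $\{n_i\le t\}$ we have $x^B=x^{B^-}$ and $x^{B^+}=x^{B^0}$, while on $\{n_i\ge t\}$ we have $x^B=x^{B^+}$ and $x^{B^-}=x^{B^0}$. Now \eqref{eq:exchange}, applied to the two open half-spaces, gives condition (a) of Lemma \ref{lem:faces}. If $x,y$ agree off $F$ and $F\cup\partial F\subset B$, then $M(x,y)=M(x^B,y^B)$, which gives (b). The lemma provides $\phi$. If $M$ is shift-invariant, then $\phi$ is invariant under even translations, and we average it with its translate by $e_1$.

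(1) For $q\ge6$, apply Corollary \ref{cor:fold} and example (3) of Section \ref{sec:fold}.

Let $q=5$ and $d\le4$, and consider the functions $E_Q$ constructed above. Since $p_Q$ is $1$-Lipschitz, changes in separated subsets of $Q$ alter $x^Q$ in separated subsets of $\ZD$. So $E_Q$ is a Markov function on $\Hom(Q,K_5)$.

This set is connected by pivots. For $\dim Q\le3$ this holds because the number of colours is at least the maximum degree plus $2$ \cite[Proposition 3.4]{CM}. For $\dim Q=4$ we use a theorem of Feghali, Johnson and Paulusma \cite[Theorem 2]{FJP}. It states that on a finite connected graph of maximum degree $\Delta\ge3$, any two $(\Delta+1)$-colourings which admit a pivot are joined by pivots. If a $5$-colouring of the $4$-cube admitted no pivot, each vertex would see each other colour exactly once. The five colour classes would then have equal size, which is impossible with $16$ vertices.

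By Lemmas \ref{lem:pivot} and \ref{lem:K5}, each $E_Q$ is therefore a sum of functions of single sites and edges, and so $M\in\G_{K_5}$. In the shift-invariant case, choose these sums consistently under even translations and average as before.
\end{proof}

\section{A characterization in the plane}\label{sec:plane}

\begin{thm}\label{thm:plane}
Let $d=2$ and let $H$ be bipartite with $\Gamma(H)$ finite. The following are equivalent:
\begin{enumerate}
\item every square cocycle of $H$ is exact;
\item $H$ is strongly Hammersley--Clifford;
\item every shift-invariant Markov random field with support $X_H$ is Gibbs.
\end{enumerate}
\end{thm}

\textbf{Remark:} The graphs $H$ and $\hat H$ have the same square group, and (1) holds for both or for neither. So by Lemma \ref{lem:double}, (1) implies (2) and (3) also for non-bipartite graphs with finite square group.

We want to imitate the extension $x^B$ of the previous section. To make room for it we first stretch the lattice, a familiar device in the homotopy theory of graphs. For odd $L$ define a homomorphism $s:\Z\to\Z$ by $s(jL+i)=j+(i\bmod2)$ for $0\le i\le L$. Put $x^{(L)}=x\circ(s\times s)$.

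\begin{lemma}\label{lem:stretch}
Let $d=2$. If $M\in\M_H$ vanishes on pivots, then $M(x^{(L)},y^{(L)})=M(x,y)$ for all $(x,y)\in\Delta_{X_H}$.
\end{lemma}

\begin{proof}
Both sides depend only on the restrictions of $x,y$ to a large box. By Lemma \ref{lem:chess} we may assume that $x,y$ are homoclinic to a chessboard $c$. It is enough to join every such $x$ to $x\circ(s\times\mathrm{id})$ by pivots, since the second coordinate can be treated in the same way.

Choose $N$ so that $x=c$ on $\{|n_1|\ge N-1\}$. Let $\zeta:\Z\to[-N,N]$ be the homomorphism which fixes this interval pointwise and, outside it, alternates on the nearer end edge. Then $x=x\circ(\zeta\times\mathrm{id})$ and $x\circ(s\times\mathrm{id})=x\circ((\zeta\circ s)\times\mathrm{id})$. The walks $\zeta$ and $\zeta\circ s$ agree off a finite set. They can be made equal one site at a time: among the sites where one walk exceeds the other, take a site where it is highest and lower it by $2$.

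In the corresponding configurations, each step replaces a column $(b_j)_{j\in\Z}$ which lies between two equal columns $(a_j)_{j\in\Z}$. Here $b_j=a_{j+1}$ for large $|j|$. Replace $b_j$ by $a_{j+1}$, in increasing order of $j$. At its turn this site has the neighbouring values $a_j,a_j,a_j,b_{j+1}$, all of which are adjacent to $a_{j+1}$. So the old column and the new column are both joined by pivots to $(a_{j+1})_{j\in\Z}$.
\end{proof}

Let $\pi:\tilde H\to H$ be the \emph{square cover} \cite{GHO}. Its vertices are the equivalence classes of walks from a base vertex, and a walk is adjacent to its extensions by one step. As $H$ is bipartite, $\tilde H$ is a finite bipartite cover with $|\Gamma(H)|$ sheets. Both kinds of move lift to $\tilde H$, and therefore any two walks in $\tilde H$ with the same endpoints are equivalent. Closed walks of length four lift to closed walks. So a homomorphism from $\Z^2$ or from a box to $H$ has exactly one lift for each choice of the lifted value at one site.

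Fix an edge $e$ of $\tilde H$. A \emph{ray} is a one-sided infinite walk in $\tilde H$ which eventually stays in $e$. For each $a\in\tilde H$ fix a ray $\gamma_a$ starting at $a$.

\begin{lemma}\label{lem:strip}
There is an odd $L\ge3$ with the following property. For every ordered edge $(a,b)$ of $\tilde H$ there is a homomorphism $\Sigma_{ab}:[0,L]\times\Z_{\ge0}\to\tilde H$ whose columns are rays, whose first and last columns are $\gamma_a$ and $\gamma_b$, and whose bottom row is $abab\cdots ab$.
\end{lemma}

\begin{proof}
We first show that any two rays from $a$ are joined by changes of one vertex at a time, at positive positions. Since $\tilde H$ is bipartite, the two rays agree from some time on, and their initial segments are equivalent. So it is enough to realize the insertion of a backtrack into a ray $\gamma=v_0v_1\cdots$. Put
$$\gamma^j=v_0\cdots v_j\,v_{j+1}v_j\,v_{j+1}v_{j+2}\cdots.$$
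A ray with a backtrack inserted at $v_j$ differs from $\gamma^j$ in at most one place. So do $\gamma^j$ and $\gamma^{j+1}$, and $\gamma^j=\gamma$ for large $j$. This proves the claim.

Write $b\gamma$ for the ray $\gamma$ preceded by $b$. If two rays $\gamma,\gamma'$ from $a$ differ in one place, then $b\gamma$ is pointwise adjacent to both. Hence a sequence of pointwise adjacent rays, starting alternately at $a$ and $b$, leads from $\gamma_a$ to $a\gamma_b$. One more step leads to $\gamma_b$. By repeating the last two columns we obtain the same $L$ for all of the finitely many edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Clearly (2) implies (3). Suppose that (1) fails. The squares and the ordered edges of $H$ each split into two types, according to the vertex class of their first entry. A non-exact cocycle is non-exact on one of the two types. Keep it on that type and define it on the other by symmetry. By Theorem \ref{thm:obstruction}, (3) fails.

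Now assume (1) and let $M\in\M_H$. By Lemma \ref{lem:pivot} we may assume that $M$ vanishes on pivots. Let $X^0$ consist of the points which send the even sites to a given vertex class of $H$. Then $X_H=X^0\cup\sigma_{e_1}X^0$, and the two parts have no non-empty pattern in common. It is therefore enough to represent $M$ on $X^0$ by a nearest neighbour interaction, invariant under even translations if $M$ is shift-invariant. On the other part we use the same argument or, in the invariant case, the translated interaction.

Take $L$ from Lemma \ref{lem:strip}. Let $B$ be a box, and let $B^*$ be the box whose corners are $L$ times those of $B$. For a lift $u$ of $x|_B$, where $x\in X^0$, define $u^B:\Z^2\to\tilde H$ as follows.
\begin{itemize}
\item On $B^*$ it is $u\circ(s\times s)$.
\item For each edge $(n,n+e_i)$ along a side of $B$, consider the half-strip which points outwards from the segment $[Ln,L(n+e_i)]$. On it place $\Sigma_{u_nu_{n+e_i}}$, with its bottom row on the segment.
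\item On the outward quadrant at a corner $Ln$ of $B^*$, put $u^B_m=\gamma_{u_n}(\|m-Ln\|)$.
\end{itemize}
When $B$ is a segment or a point, its four sides and four corners are counted with multiplicity. The pieces agree on their overlaps, and every lattice edge lies in one piece. So $u^B$ is a homomorphism. Its projection is homoclinic to the chessboard $c\in X^0$ with values in $\pi e$. Define
$$E_B(x)=\frac1{|\Gamma(H)|}\sum_uM(c,\pi u^B),$$
where the sum is over the lifts of $x|_B$.

We check the conditions of Lemma \ref{lem:faces}. Restriction is a bijection from the lifts on $B$ to the lifts on a smaller box. On $\{m_i\le Lt\}$ we have $u^B=u^{B^-}$ and $u^{B^+}=u^{B^0}$, and symmetrically on $\{m_i\ge Lt\}$. So \eqref{eq:exchange} gives (a). The lifts of homoclinic points $x,y$ can be matched in homoclinic pairs $u,u'$. For large $B$, the Markov property and Lemma \ref{lem:stretch} give
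$$M(\pi u^B,\pi u'^B)=M(x^{(L)},y^{(L)})=M(x,y),$$
which proves (b). It remains to show that $E_Q$ is a sum of site and edge functions when $Q$ is a plaquette.

The only separated pairs of non-empty subsets of $Q$ are pairs of opposite corners $n,n'$. Patterns which differ only at these corners have lifts which agree at the other two corners. A change of $u_n$ alters $u^Q$ only on the set $W_n$ which consists of
\begin{itemize}
\item the sites of $Q^*$ which $s\times s$ maps to $n$, and
\item the sites outside $Q^*$ whose nearest point in $Q^*$ lies on a side through $Ln$ and is not the far endpoint of that side.
\end{itemize}
The sets $W_n$ and $W_{n'}$ are separated. For two sites in $Q^*$ this holds because $s\times s$ is $1$-Lipschitz, and for two sites outside because the nearest point map is. Finally, if an outer site of $W_n$ has a neighbour in $Q^*$, then that neighbour lies on a side through $Ln$ and is not mapped to $n'$. So by \eqref{eq:exchange}, $E_Q$ is a Markov function. (We extend it by zero to the patterns of the other part.)

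The patterns of $X^0$ on $Q$ are connected by pivots: at most two pivots turn any of them into a chessboard pattern, and the chessboard patterns are connected because $H$ is. By Lemma \ref{lem:pivot}, $E_Q$ is a sum of site and edge functions on $X^0$. If $M$ is shift-invariant, then the family $(E_B)$ is invariant under even translations, and we choose these sums accordingly.
\end{proof}

\section{Conclusion and further problems}

Four-cycle free graphs and large complete graphs both satisfy the conclusion of the Hammersley--Clifford Theorem, for different reasons. For the former there can be shift-invariant Markov cocycles outside $\G_H^\sigma$, but no fully supported shift-invariant field carries them. For the latter there are no such cocycles. We end with some questions which we have not been able to answer.

\subsection{Five colours}
Is $K_5$ strongly Hammersley--Clifford when $d\ge5$? By the proof of Theorem \ref{thm:colour}, it would suffice to show that, for $k\le d$, every Markov function on the $5$-colourings of $\{0,1\}^k$ which is invariant under pivots is constant. For each $d$ this is a finite problem in linear algebra.

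\subsection{Adapted fields with few colours}
For $q\le d+1$ there are frozen $q$-colourings \cite{ABCMS}, so adapted fields need not be fully supported. Are all adapted shift-invariant fields Gibbs when $6\le q\le d+1$?

\subsection{Infinite square groups}
Theorem \ref{thm:plane} concerns finite square groups, while the square group of a four-cycle free graph is free. Are conditions (1) and (3) of Theorem \ref{thm:plane} equivalent whenever $\Gamma(H)$ has a free subgroup of finite index?

\end{document}
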